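\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sigL}{\sigma_{\mathrm{Lip}}}

\begin{document}

\title[Edwards--Wilkinson fluctuations by restarting]{A short proof of the Edwards--Wilkinson limit for a nonlinear stochastic heat equation in $d\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Li showed that a stochastic heat equation in $d\geq3$ with weak, Lipschitz multiplicative noise converges to a stationary field and has Edwards--Wilkinson fluctuations. We give a short, self-contained proof of both theorems. The solution forgets its starting time, so it can be restarted on long time blocks at negligible cost. The fluctuation then becomes a sum of independent random variables, and Lyapunov's central limit theorem applies. No Malliavin calculus and no decorrelation in space are needed.
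\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $d\geq3$ and $\beta>0$, and let $\sigma:\R\to\R$ be Lipschitz with constant $\sigL>0$. Consider
\begin{equation}\label{e.she}
\partial_t u=\Delta u+\beta\sigma(u)\dot W_\phi(t,x),\qquad u(0,\cdot)\equiv1,
\end{equation}
on $(0,\infty)\times\R^d$. Here $\dot W_\phi$ is the spatial convolution of a spacetime white noise $\dot W$ on $\R\times\R^d$ with a function $\phi\in C_c^\infty(\R^d)$, $\phi\geq0$, $\phi\not\equiv0$. Its covariance is $\delta_0(t-s)R(x-y)$, where $R(x)=\int\phi(x+y)\phi(y)\dd y$. By $u$ we mean the continuous mild solution in the It\^o--Walsh sense. With $p(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, put
\begin{equation}\label{e.kappa}
k(s)=\int_{\R^d}p(2s,z)R(z)\dd z,\qquad \kappa=\int_0^\infty k(s)\dd s,\qquad \theta=\beta\sigL\sqrt\kappa .
\end{equation}
The constant $\kappa$ is finite because $k(s)\les1\wedge s^{-d/2}$ and $d\geq3$.

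We prove the two theorems of Gu and Li \cite{GL}, with the explicit threshold
\[
\beta_0=\frac{1}{2d\,\sigL\sqrt\kappa}.
\]

\begin{theorem}\label{t.1}
If $\beta<\beta_0$, there is a stationary random field $Z$ such that $u(t,\cdot)\Rightarrow Z(\cdot)$ in $C(\R^d)$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{t.2}
Let $\beta<\beta_0$, $t>0$ and $g\in C_c^\infty(\R^d)$. As $\eps\to0$,
\begin{equation}\label{e.X}
X_\eps:=\eps^{1-\frac d2}\int_{\R^d}\Big(u\big(\tfrac t{\eps^2},\tfrac x\eps\big)-1\Big)g(x)\dd x\ \Rightarrow\ \int_{\R^d}\U(t,x)g(x)\dd x,
\end{equation}
where $\partial_t\U=\Delta\U+\beta\nu_\sigma\dot W$, $\U(0,\cdot)\equiv0$, and
\[
\nu_\sigma^2=\int_{\R^d}\E[\sigma(Z(0))\sigma(Z(z))]R(z)\dd z.
\]
\end{theorem}

The condition $\beta<\beta_0$ reads $2d\theta<1$, and the factor $2d$ is needed only for tightness in $C(\R^d)$. Our proof gives Theorem~\ref{t.2}, and the convergence of finite-dimensional distributions in Theorem~\ref{t.1}, whenever $\theta<1$.

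\subsection{Context}
The proof of Theorem~\ref{t.2} in \cite{GL} follows the Malliavin--Stein method. It rests on a heat kernel bound for the Malliavin derivative of $u$, on spatial covariance estimates derived from the Clark--Ocone formula, and on bounds for the resulting multiple integrals. The same method is used by Gerolla, Hairer and Li \cite{GHL} for noise with long-range correlations and by Tao \cite{Tao} in $d=2$. A second approach is the martingale central limit theorem, used by Cosco, Nakajima and Nakashima \cite{CNN} for $\sigma(u)=u$ and by Dunlap and Graham \cite{DG} for nonlinear equations in $d=2$. There one has to prove that a random quadratic variation concentrates.

The argument below needs no concentration estimate. Beyond a moment bound, its only input is that two solutions started from $1$ at different times become close in $L^2(\Omega)$ (Lemma~\ref{l.forget}). This fact, and the construction of $Z$ by starting in the remote past, come from \cite[Section~3]{GL}. We reprove it by a one-step contraction in place of an iterated integral inequality. The point of this note is that the same fact already yields the Gaussian limit.

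Approximation by independent blocks goes back to Bernstein \cite{Ber}. The closest precedent for our use of it is the work of Gu, Ryzhik and Zeitouni \cite{GRZ} on the linear equation. They show, through the Feynman--Kac and Clark--Ocone formulas, that the integrand representing the fluctuation essentially depends only on the recent noise, and they deduce a central limit theorem. Restarting the equation achieves this localization in time for every Lipschitz $\sigma$, with no formula for the solution.

The condition $\theta<1$ is the weak-noise condition under which Joseph, Khoshnevisan, Kim and Mueller \cite{JKKM} study invariant measures. The standard absorption argument of Lemma~\ref{l.moment} also appears there. We do not claim that this range is optimal; for $\sigma(u)=u$ and for directed polymers, the whole $L^2$ region is treated in \cite{CNN,LZ}. Nor do we recover the decay of spatial correlations that the Malliavin approach gives along the way.

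\subsection*{Organization of the paper}
Section~\ref{s.pre} contains the moment bound and the loss of memory. Theorem~\ref{t.1} is deduced in Section~\ref{s.1}, and Theorem~\ref{t.2} in Section~\ref{s.2}.

\subsection*{Notations}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\|\cdot\|_{L^r}$ for that of $L^r(\R^d)$. The space $C(\R^d)$ carries the topology of locally uniform convergence. Constants implied by $\les$ depend only on $d,\phi,\sigma,\beta$ and the exponent $q$ fixed below, and in Section~\ref{s.2} also on $t$ and $g$.

\section{Preliminaries}\label{s.pre}

From now on we assume $\theta<1$ and fix an exponent
\begin{equation}\label{e.q}
q>2\quad\text{with}\quad (q-1)\theta<1.
\end{equation}
When $\beta<\beta_0$ we take $q=2d+1$.

For $a\in\R$, let $u_a$ be the solution started from $1$ at time $a$:
\begin{equation}\label{e.mild}
u_a(t,x)=1+\beta\int_a^t\int_{\R^d}p(t-s,x-y)\sigma(u_a(s,y))\dd W_\phi(s,y),\qquad t\geq a.
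\end{equation}
All the $u_a$ are driven by the same noise, and $u=u_0$. By the standard existence theory \cite{Wal,Dal}, $u_a$ is the limit of the Picard iterates of \eqref{e.mild}, and each of its moments is bounded on $[a,a+T]\times\R^d$ for every $T<\infty$. Two properties pass from the iterates to the limit:
\begin{itemize}
\item[(a)] $u_a(t,\cdot)$ is measurable with respect to the noise on $[a,t]\times\R^d$;
\item[(b)] $u_a(a+t,x+\cdot)$ has the law of $u(t,\cdot)$, for all $a$ and $x$.
\end{itemize}

One inequality controls all the stochastic integrals below. For $f:\R^d\to\R$, set
\[
Q(f)=\int_{\R^{2d}}|f(y)|\,|f(y')|\,R(y-y')\dd y\dd y',
\]
so that $Q(p(s,x-\cdot))=k(s)$. Let $r\geq2$, let $f_s(y)$ be deterministic, and let $\Phi$ be predictable with $\|\Phi(s,y)\|_r\leq m(s)$ for all $s,y$. Then
\begin{equation}\label{e.bdg}
\Big\|\int_a^b\int_{\R^d}f_s(y)\Phi(s,y)\dd W_\phi(s,y)\Big\|_r^2\leq(r-1)^2\int_a^bQ(f_s)\,m(s)^2\dd s.
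\end{equation}
Indeed, Burkholder's inequality \cite{Bur} states that $\|N_b\|_r^2\leq(r-1)^2\|\langle N\rangle_b\|_{r/2}$ for a continuous martingale $N$ starting from $0$. In our case
\[
\langle N\rangle_b=\int_a^b\int_{\R^{2d}}f_s(y)f_s(y')\Phi(s,y)\Phi(s,y')R(y-y')\dd y\dd y'\dd s,
\]
and \eqref{e.bdg} follows from Minkowski's inequality and $\|\Phi(s,y)\Phi(s,y')\|_{r/2}\leq m(s)^2$.

\begin{lemma}\label{l.moment}
There is $M<\infty$ such that $\|u_a(t,x)\|_q\leq M$ and $\|\sigma(u_a(t,x))\|_q\leq M$ for all $a\leq t$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
By (b) we may take $a=0$. Let $m_T=\sup_{t\leq T,\,x}\|u(t,x)\|_q$, which is finite. By \eqref{e.mild} and \eqref{e.bdg},
\[
m_T\leq1+(q-1)\beta\sqrt\kappa\,\big(|\sigma(0)|+\sigL m_T\big).
\]
The coefficient of $m_T$ on the right is $(q-1)\theta<1$, so $m_T$ is bounded uniformly in $T$. The second bound follows because $\sigma$ is Lipschitz.
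\end{proof}

We measure how much the solution remembers of its starting time by
\[
\rho(T)=\sup\big\{\|u_a(t,x)-u_b(t,x)\|_2:\ a\leq b\leq t-T,\ x\in\R^d\big\},\qquad T\geq0.
\]
This function is nonincreasing and bounded by $2M$.

\begin{lemma}\label{l.forget}
$\rho(T)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $a\leq b\leq t-2T$. By \eqref{e.mild},
\[
u_a(t,x)-u_b(t,x)=\beta\int_a^t\int_{\R^d}p(t-s,x-y)\Phi(s,y)\dd W_\phi(s,y),
\]
where $\Phi=\sigma(u_a)$ for $s\leq b$ and $\Phi=\sigma(u_a)-\sigma(u_b)$ for $s>b$. We always have $\|\Phi(s,y)\|_2\leq2M$. If $s>t-T$, then $b<s-T$, and hence $\|\Phi(s,y)\|_2\leq\sigL\rho(T)$. Applying \eqref{e.bdg} with $r=2$ and taking the supremum, we get
\[
\rho(2T)^2\leq\theta^2\rho(T)^2+4\beta^2M^2\int_T^\infty k(s)\dd s.
\]
Thus the finite limit $\rho(\infty)$ satisfies $\rho(\infty)\leq\theta\rho(\infty)$. Since $\theta<1$, it is zero.
\end{proof}

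\section{Proof of Theorem~\ref{t.1}}\label{s.1}

A tight family in $C(\R^d)$ converges in law as soon as its finite-dimensional distributions converge. The theorem therefore follows from the next two propositions.

\begin{proposition}\label{p.fdd}
There is a stationary random field $Z$ such that, as $t\to\infty$, the finite-dimensional distributions of $u(t,\cdot)$ converge to those of $Z$, and
\begin{equation}\label{e.Gamma}
\Gamma(t,z):=\E[\sigma(u(t,0))\sigma(u(t,z))]\to\E[\sigma(Z(0))\sigma(Z(z))],\qquad z\in\R^d.
\end{equation}
\end{proposition}

\begin{proposition}\label{p.tight}
If $\beta<\beta_0$, the laws of $u(t,\cdot)$, $t\geq0$, are tight on $C(\R^d)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p.fdd}]
For $t'\geq t\geq0$ we have $\|u_{-t'}(0,x)-u_{-t}(0,x)\|_2\leq\rho(t)$. By Lemma~\ref{l.forget}, $u_{-t}(0,x)$ has a limit $Z(x)$ in $L^2(\Omega)$, and then also $\sigma(u_{-t}(0,x))\to\sigma(Z(x))$ in $L^2(\Omega)$. By (b), the field $u_{-t}(0,\cdot)$ is stationary and has the law of $u(t,\cdot)$. All the claims follow.
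\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.tight}]
Fix $x,x'$ and let $h_s=p(s,x-\cdot)-p(s,x'-\cdot)$. Then
\[
\|h_s\|_{L^1}\leq|x-x'|\,\|\nabla p(s,\cdot)\|_{L^1}\les|x-x'|\,s^{-1/2}
\]
and
\[
\big\|R*|h_s|\big\|_{L^\infty}\leq2\|R*p(s,\cdot)\|_{L^\infty}\les1\wedge s^{-d/2}.
\]
The product of these two norms bounds $Q(h_s)$, so $\int_0^\infty Q(h_s)\dd s\les|x-x'|$. As $q=2d+1$, we obtain from \eqref{e.mild}, \eqref{e.bdg} and Lemma~\ref{l.moment} that
\[
\sup_{t\geq0}\E|u(t,x)-u(t,x')|^q\les|x-x'|^{d+\frac12},\qquad\sup_{t\geq0}\|u(t,0)\|_q\leq M.
\]
Kolmogorov's criterion \cite[Corollary~16.9]{Kal} says that a uniform increment bound with exponent larger than $d$, together with tightness at one point, implies tightness in $C(\R^d)$.
\end{proof}

\begin{remark}
The field $Z$ is also stationary for the dynamics. The limit $Z(t,x)=\lim_{a\to-\infty}u_a(t,x)$ exists in $L^2(\Omega)$, is stationary in $(t,x)$, and satisfies $\|Z(t,x)-u_a(t,x)\|_2\leq\rho(t-a)$. By \eqref{e.bdg} and dominated convergence we may pass to the limit in \eqref{e.mild}, so $Z(t,x)$ solves that equation with $a=-\infty$.
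\end{remark}

\section{Proof of Theorem~\ref{t.2}}\label{s.2}

Fix $t$ and $g$. For $0\leq r<t$ let $G_r=p(t-r,\cdot)*g$, so that $\|G_r\|_{L^2}\leq\|g\|_{L^2}$. The right-hand side of \eqref{e.X} equals $\beta\nu_\sigma\int_0^t\int G_r(y)\dd W(r,y)$. It is a centered Gaussian variable with variance
\[
\Sigma=\beta^2\nu_\sigma^2\int_0^t\|G_r\|_{L^2}^2\dd r.
\]
For the left-hand side, note that $p(t/\eps^2-s,x/\eps-y)=\eps^dp(t-\eps^2s,x-\eps y)$. Hence \eqref{e.mild} and the stochastic Fubini theorem give
\begin{equation}\label{e.rep}
X_\eps=\int_0^{t/\eps^2}\!\!\int_{\R^d}f^\eps_s(y)\sigma(u(s,y))\dd W_\phi(s,y),\qquad f_s^\eps(y)=\beta\eps^{1+\frac d2}G_{\eps^2s}(\eps y).
\end{equation}
By Young's inequality,
\begin{equation}\label{e.Qf}
Q(f_s^\eps)\leq\|R\|_{L^1}\|f_s^\eps\|_{L^2}^2\les\eps^2.
\end{equation}

Cut $[0,t/\eps^2]$ into $n=\lceil1/\eps\rceil$ blocks of equal length $\ell=t/(n\eps^2)$. Both $n$ and $\ell$ tend to infinity as $\eps\to0$. On each block, replace $u$ by the solution restarted from $1$ at the left endpoint:
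\[
Y_j=\int_{j\ell}^{(j+1)\ell}\!\!\int_{\R^d}f_s^\eps(y)\sigma(u_{j\ell}(s,y))\dd W_\phi(s,y),\qquad S_\eps=\sum_{j=0}^{n-1}Y_j.
\]
By (a), $Y_j$ depends only on the noise in the $j$th block. The noise is white in time, so \emph{the centered random variables $Y_0,\dots,Y_{n-1}$ are independent}. We need two facts.

\begin{lemma}\label{l.approx}
$\|X_\eps-S_\eps\|_2\to0$ as $\eps\to0$.
\end{lemma}

\begin{lemma}\label{l.var}
$\E X_\eps^2\to\Sigma$ as $\eps\to0$.
\end{lemma}

Together they give $\sum_j\E Y_j^2=\E S_\eps^2\to\Sigma$. Moreover, \eqref{e.bdg}, \eqref{e.Qf} and Lemma~\ref{l.moment} give $\|Y_j\|_q^2\les\eps^2\ell=t/n$. Since $q>2$,
\[
\sum_{j=0}^{n-1}\E|Y_j|^q\les n^{1-q/2}\to0.
\]
These are the hypotheses of Lyapunov's central limit theorem \cite[Theorem~27.3]{Bil}, so $S_\eps\Rightarrow N(0,\Sigma)$. (If $\Sigma=0$, this is immediate from $\E S_\eps^2\to0$.) By Lemma~\ref{l.approx}, $X_\eps\Rightarrow N(0,\Sigma)$ as well, which is the theorem. It remains to prove the lemmas.

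\begin{proof}[Proof of Lemma~\ref{l.approx}]
The difference $X_\eps-S_\eps$ is the stochastic integral over $[0,t/\eps^2]$ of $f^\eps\Phi$, where $\Phi=\sigma(u)-\sigma(u_{j\ell})$ on the $j$th block. On that block $\|\Phi(s,y)\|_2\leq\sigL\,\rho(s-j\ell)$. By \eqref{e.bdg} with $r=2$ and \eqref{e.Qf},
\[
\|X_\eps-S_\eps\|_2^2\les n\eps^2\int_0^\ell\rho(s)^2\dd s=\frac t\ell\int_0^\ell\rho(s)^2\dd s.
\]
This tends to zero by Lemma~\ref{l.forget}, because $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.var}]
Apply It\^o's isometry to \eqref{e.rep}, use the stationarity of $u(s,\cdot)$, and substitute $r=\eps^2s$, $x=\eps y$. This gives
\[
\E X_\eps^2=\beta^2\int_0^t\int_{\R^d}\Big(\int_{\R^d}G_r(x)G_r(x+\eps z)\dd x\Big)\,\Gamma\big(\tfrac r{\eps^2},z\big)R(z)\dd z\dd r.
\]
The inner integral is bounded by $\|g\|_{L^2}^2$ in absolute value, and it tends to $\|G_r\|_{L^2}^2$ because translations are continuous in $L^2$. Also $|\Gamma|\leq M^2$, and for $r>0$ the limit of $\Gamma(r/\eps^2,z)$ is given by \eqref{e.Gamma}. Since $R$ is integrable, dominated convergence yields $\E X_\eps^2\to\Sigma$. This computation also shows that $\nu_\sigma^2\geq0$.
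\end{proof}

\begin{remark}
Starting from \eqref{e.rep}, we used no property of $G$ other than $\sup_r\|G_r\|_{L^2}<\infty$. The proof therefore applies to $G_r=\sum_i\mathbf 1_{\{r<t_i\}}\,p(t_i-r,\cdot)*g_i$ with $t=\max_it_i$. By the Cram\'er--Wold device, \eqref{e.X} holds jointly for any finite collection of pairs $(t_i,g_i)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ber}
S.~Bernstein, \emph{Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes}, Math. Ann. \textbf{97} (1927), 1--59.

\bibitem{Bil}
P.~Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{Bur}
D.~L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{CNN}
C.~Cosco, S.~Nakajima and M.~Nakashima, \emph{Law of large numbers and fluctuations in the sub-critical and $L^2$ regions for SHE and KPZ equation in dimension $d\geq3$}, arXiv:2005.12689.

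\bibitem{Dal}
R.~C. Dalang, \emph{Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s}, Electron. J. Probab. \textbf{4} (1999), no.~6.

\bibitem{DG}
A.~Dunlap and C.~Graham, \emph{Edwards--Wilkinson fluctuations in subcritical 2D stochastic heat equations}, arXiv:2405.09520.

\bibitem{GHL}
L.~Gerolla, M.~Hairer and X.-M. Li, \emph{Fluctuations of stochastic PDEs with long-range correlations}, arXiv:2303.09811.

\bibitem{GL}
Y.~Gu and J.~Li, \emph{Fluctuations of a nonlinear stochastic heat equation in dimensions three and higher}, SIAM J. Math. Anal. \textbf{52} (2020), 5422--5440.

\bibitem{GRZ}
Y.~Gu, L.~Ryzhik and O.~Zeitouni, \emph{The Edwards--Wilkinson limit of the random heat equation in dimensions three and higher}, Comm. Math. Phys. \textbf{363} (2018), 351--388.

\bibitem{JKKM}
M.~Joseph, D.~Khoshnevisan, K.~Kim and C.~Mueller, \emph{The ergodic theory of SPDEs in a weak-noise regime}, arXiv:2603.18384.

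\bibitem{Kal}
O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{LZ}
D.~Lygkonis and N.~Zygouras, \emph{Edwards--Wilkinson fluctuations for the directed polymer in the full $L^2$-regime for dimensions $d\geq3$}, arXiv:2005.12706.

\bibitem{Tao}
R.~Tao, \emph{Gaussian fluctuations of a nonlinear stochastic heat equation in dimension two}, arXiv:2204.13866.

\bibitem{Wal}
J.~B. Walsh, \emph{An introduction to stochastic partial differential equations}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
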